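\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\hel}{\mathsf D}
\newcommand{\tail}{\mathsf T}
\newcommand{\dd}{\mathsf d}
\newcommand{\loc}{\mathfrak h}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Cutoff via entropy production]{Cutoff for the Ising model on the lattice via entropy production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky and Sly proved that, under strong spatial mixing, Glauber dynamics for the Ising model on $(\Z/n\Z)^d$ has cutoff at $(d/2\lambda_\infty)\log n$ with a window of $O(\log\log n)$, where $\lambda_\infty$ is the infinite-volume spectral gap.

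We give a short proof of this theorem. It uses no update supports, percolation estimates or monotonicity, and it treats all the usual transition rates at once. A few more lines show that the window is in fact bounded.

The idea is to cut the torus into blocks separated by thin corridors. On average over translations, the corridors account for a small fraction of the entropy production. Hence any entropy that cannot be seen in the blocks dissipates within one unit of time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A family of Markov chains exhibits \emph{cutoff} if its distance from equilibrium falls from nearly $1$ to nearly $0$ in a period much shorter than the mixing time. For the Ising model at high temperature the reason to expect this is simple: distant regions evolve almost independently, and a product of many identical chains has cutoff. The difficulty is that independent regions must be separated by something, and an upper bound on the mixing time cannot ignore the spins in between. In this paper we dispose of those spins with one differential inequality.

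Let $P_t$ be the semigroup of the dynamics on $\Z_n^d=(\Z/n\Z)^d$ and let $\mu$ be its stationary measure. Set
\[
\dd_n(t)=\max_x\|P_t(x,\cdot)-\mu\|_\tv\,,\qquad \tmix(\epsilon)=\inf\{t:\dd_n(t)\le\epsilon\}\,.
\]
Write $\lambda_n$ for the spectral gap on $\Z_n^d$ and $\lambda_\infty$ for the spectral gap on $\Z^d$. The following is the main theorem of Lubetzky and Sly~\cite{LS1}.

\begin{maintheorem}\label{thm:main}
Let $d\ge1$, and suppose that the Ising model on $\Z^d$ with inverse temperature $\beta$ and external field $h$ has strong spatial mixing. Then continuous-time Glauber dynamics on $\Z_n^d$ has cutoff at $t^*=\frac{d}{2\lambda_\infty}\log n$ with a window of $O(\log\log n)$. That is, for some constant $C$, as $n\to\infty$,
\[
\dd_n(t^*-C\log\log n)\to1\,,\qquad \dd_n(t^*+C\log\log n)\to0\,.
\]
\end{maintheorem}

For $d=2$ and $h=0$ the hypothesis holds for all $0\le\beta<\beta_c$ (see~\cite{MOS}), so there is cutoff at $\lambda_\infty^{-1}\log n$ in that whole range. Our proof never uses the sign of $\beta$, so it also covers the anti-ferromagnet.

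As in~\cite{LS1}, locating the cutoff gives a rate of convergence for the gaps.

\begin{maintheorem}\label{thm:gap}
In the setting of Theorem~\ref{thm:main}, $|\lambda_n-\lambda_\infty|=O(n^{-1/2}\log n)$.
\end{maintheorem}

The method also gives a sharper bound on the width of the transition. It is not needed for Theorem~\ref{thm:main} and is proved last.

\begin{maintheorem}\label{thm:window}
In the setting of Theorem~\ref{thm:main} there is a constant $C$ such that $\tmix(\epsilon)-\tmix(1-\epsilon)\le C\log(1/\epsilon)$ for every fixed $0<\epsilon<\frac12$ and all large $n$.
\end{maintheorem}

\subsection{Background and previous work}
The \emph{Ising model} on a finite graph $(V,E)$ is the probability measure on $\{\pm1\}^V$ given by
\[
\mu(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\sigma(u)\sigma(v)+h\sum_{v\in V}\sigma(v)\Big)\,.
\]
\emph{Glauber dynamics} flips one spin at a time, at local rates that make $\mu$ reversible. Spatial mixing is known to imply a uniform log-Sobolev inequality, and with it mixing in time $O(\log n)$. This is due to Stroock and Zegarli\'nski~\cite{SZ}, Lu and Yau~\cite{LY}, and Martinelli and Olivieri~\cite{MO1,MO2}; see the survey~\cite{Martinelli}. As in~\cite{LS1}, this inequality is our starting point. We need it only for cubes.

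The proof of Theorem~\ref{thm:main} in~\cite{LS1} conditions on the updates in a final time interval and studies the random set of sites that still influence the outcome. Using monotonicity, an auxiliary barrier dynamics and a percolation estimate, this \emph{update support} is shown to consist of small, well separated pieces. The method was extended in~\cite{LS2} to other graphs and boundary conditions, and to non-monotone systems that have a rapidly coalescing grand coupling. \emph{Information percolation}~\cite{LS3} analyzes the space-time clusters of influence more finely and gives a bounded window for all $\beta<\beta_c$. Sly and Yang~\cite{SY} recently adapted it to the Potts model at sufficiently high temperature.

Pedrotti and Salez~\cite{PS1,PS2} found short and general proofs of cutoff under non-negative curvature or a local Poincar\'e inequality. For the Ising model the curvature hypothesis is verified in~\cite{PS1} for small $\beta$, rather than under strong spatial mixing, and these criteria do not identify the cutoff location.

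\subsection{Main techniques}
Let $H(t)$ be the relative entropy of the chain at time $t$ with respect to $\mu$. Cut the torus into blocks of side about $\ell^2$, separated by corridors of width about $\ell$, where $\ell\approx\log^2n$. By the chain rule, $H$ is the entropy on the blocks plus the conditional entropy of the corridors. A log-Sobolev inequality bounds the second term by the part of the entropy production $-H'$ that comes from sites near the corridors. Averaged over translations of the grid, this part is a fraction $O(1/\ell)$ of the total. Therefore
\begin{equation}\label{eq:idea}
H(t)\le(\text{entropy on the blocks})-\frac C\ell\,H'(t)\,.
\end{equation}
So $H$ drops to the entropy on the blocks at a rate of order $\ell$. The blocks are nearly independent, and each contributes $e^{-2\lambda_\infty t}$ up to powers of $\log n$. This gives the threshold $n^de^{-2\lambda_\infty t}\approx1$.

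Inequality~\eqref{eq:idea}, proved in Lemma~\ref{lem:corridor}, replaces the entire analysis of the update support. To our knowledge its use for cutoff is new, although its ingredients are classical. Splitting entropy by the chain rule is the basis of~\cite{LY}. Averaging a Dirichlet form over positions is familiar from hydrodynamic limits~\cite{GPV} and from recursive proofs of log-Sobolev inequalities~\cite{Cesi,Martinelli}.

Two ideas are taken from~\cite{LS1}: bounding the distance from below by independent blocks, and identifying $\lambda_\infty$ by applying the upper bound to small tori. The upper estimate for a single block is the hypercontractivity argument of Holley and Stroock~\cite{HS}. The Hellinger distance is a standard tool for product chains~\cite[Chapter~20]{LPW}. We prove these steps in full, and no result of~\cite{LS1,LS2,LS3} is used.

\section{Preliminaries}\label{sec:prelim}

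Throughout, $C$ and $c$ are positive constants that depend only on the model and the rates, and may change from line to line. We put $\Z_\infty^d=\Z^d$. Distances are in the sup-norm, and $U^{+r}=\{v:\dist(v,U)\le r\}$. The set $\partial U$ consists of the sites outside $U$ that have a nearest neighbor in $U$. A cube of side at most $n-2$ in $\Z_n^d$ is identified with a cube in $\Z^d$. We write $\nu_U$ for the marginal of a measure $\nu$ on $U$, and $\mu_Q^\tau$ for the Ising measure on $Q$ with boundary condition $\tau$.

\subsection{Glauber dynamics for the Ising model}
Let $\sigma^v$ be $\sigma$ with the spin at $v$ flipped, and let $\nabla_vg(\sigma)=g(\sigma^v)-g(\sigma)$. The dynamics has generator $\sum_vw(v,\sigma)\nabla_v$. The rates $w(v,\sigma)$ are translation invariant, depend only on the spins within a fixed distance $R$ of $v$, lie between two positive constants, and satisfy detailed balance. Heat-bath and Metropolis rates are examples.

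We construct the dynamics from independent Poisson clocks of rate $\bar w=\max w$, one at each site. Each ring carries an independent uniform mark in $[0,1]$, and a ring at $v$ flips that spin if its mark is at most $w(v,\sigma)/\bar w$.

The Dirichlet form is $\cE(g)=\frac12\sum_v\mu[w(v,\cdot)(\nabla_vg)^2]$. For $n\le\infty$, the gap $\lambda_n$ is the infimum of $\cE(g)/\var_\mu(g)$ over non-constant functions of finitely many spins. (For $n=\infty$ such functions form a core; see~\cite{Liggett}.) Taking $g$ to be a single spin shows that $\lambda_n\le C$. We use the standard bounds
\begin{equation}\label{eq:gap}
\|P_tg-\mu g\|_2\le e^{-\lambda_nt}\|g\|_2\,,\qquad e^{-\lambda_nt}\le2\dd_n(t)\,,
\end{equation}
the second for $n<\infty$; see~\cite{LPW}.

\subsection{Entropy and the Hellinger distance}
For probability measures $p,q$ on a finite set, let $H(p\,|\,q)=\sum p\log(p/q)$. We use the chain rule and Pinsker's inequality $2\|p-q\|_\tv^2\le H(p\,|\,q)$. We also use the following contraction property~\cite{CIR}: if every two rows of a stochastic matrix $K$ are within total-variation distance $\delta$, then
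\begin{equation}\label{eq:contract}
H(pK\,|\,qK)\le\delta H(p\,|\,q)\,.
\end{equation}
The case $\delta=1$ is the data-processing inequality.

For a probability measure $\nu=f\mu$ on a finite torus, let $I_v(\nu)=\mu[(\nabla_v\sqrt f)^2]$. If $\nu P_t=f_t\mu$, then the inequality $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$ gives the usual bound on the entropy production (see~\cite{DS}):
\begin{equation}\label{eq:production}
-\frac{d}{dt}H(\nu P_t\,|\,\mu)\ge4\cE\big(\sqrt{f_t}\big)\ge c\sum_vI_v(\nu P_t)\qquad(t>0)\,.
\end{equation}

Let $\hel(p,q)=\sum(\sqrt p-\sqrt q)^2$ be the squared Hellinger distance. It is convex, and it is at most both $2\|p-q\|_\tv$ and $\|p/q-1\|_{L^2(q)}^2$. Since $\sqrt\hel$ is a metric,
\begin{equation}\label{eq:stable}
\hel(p',q')\le3\hel(p,q)+6\|p-p'\|_\tv+6\|q-q'\|_\tv\,.
\end{equation}
Finally, we need a comparison of a well-known type (cf.~\cite{BM}). With $\tail(p,q)=\sum(p-2q)^+$ and $\gamma=\log(1/\min q)$,
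\begin{equation}\label{eq:HvsD}
H(p\,|\,q)\le9\hel(p,q)+2\gamma\,\tail(p,q)\le(9+4\gamma)\,\hel(p,q)\,.
\end{equation}
Indeed, $H(p\,|\,q)$ is the $q$-mean of $y\log y-y+1$, where $y=p/q\le e^\gamma$. For $y\le4$ this function is at most $(y-1)^2\le9(\sqrt y-1)^2$, and for $y>4$ it is at most $2\gamma(y-2)$. Moreover, $y-2\le2(\sqrt y-1)^2$ for all $y\ge0$.

\subsection{Strong spatial mixing and log-Sobolev inequalities}
The model has \emph{strong spatial mixing} if, for every sufficiently large cube $Q$, every $\Delta\subset Q$, every $y\in\partial Q$ and every boundary condition $\tau$,
\[
\big\|(\mu_Q^\tau)_\Delta-(\mu_Q^{\tau^y})_\Delta\big\|_\tv\le Ce^{-c\dist(y,\Delta)}\,.
\]
We assume this from now on. If $\tau$ and $\tau'$ agree within distance $r$ of $\Delta$, then flipping boundary spins one at a time gives
\begin{equation}\label{eq:ssm}
\big\|(\mu_Q^\tau)_\Delta-(\mu_Q^{\tau'})_\Delta\big\|_\tv\le C|\partial Q|e^{-cr}\,.
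\end{equation}
In particular the Gibbs measure on $\Z^d$ is unique, and it is the local limit of the measures on $\Z_n^d$. Write $\ent_\mu f=\mu[f\log(f/\mu f)]$.

\begin{theorem}[Martinelli and Olivieri \cite{MO1,MO2}; see also \cite{Martinelli}]\label{thm:MO}
Under strong spatial mixing there are constants $L_0$ and $C$ such that, for every cube $Q\subset\Z^d$ whose side is divisible by $L_0$, every $\tau$ and every $g$,
\[
\ent_{\mu_Q^\tau}(g^2)\le C\sum_{v\in Q}\mu_Q^\tau\big[(\nabla_vg)^2\big]\,.
\]
\end{theorem}

We need such an inequality for a network of corridors. The next lemma provides it for any subset of the torus, at the price of a thin margin. The lemma would be immediate if Theorem~\ref{thm:MO} held for all shapes, so its only purpose is to keep the hypothesis confined to cubes. Its proof sweeps by shifted families of cubes, as in~\cite{SZ}, and uses commuting updates as in~\cite[Section~3]{CP}.

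\begin{lemma}\label{lem:LSI}
For all large $n$, every $W\subset\Z_n^d$ and every probability measure $\nu$,
\[
H(\nu\,|\,\mu)\le H(\nu_{W^c}\,|\,\mu_{W^c})+C\sum_{v\in W^{+C\log n}}I_v(\nu)\,.
\]
\end{lemma}

\begin{proof}
Let $E_U$ be the kernel that resamples the spins in $U$ from $\mu$, given all the others. For $\nu=f\mu$ put
\[
G_U(\nu)=H(\nu\,|\,\mu)-H(\nu_{U^c}\,|\,\mu_{U^c})=H(\nu\,|\,\nu E_U)=\int\ent_{\mu_U^\tau}(f)\,d\mu(\tau)\,.
\]
We must bound $G_W(\nu)$. The first expression shows that $G_U$ increases with $U$. The second, with data processing, shows that
\begin{equation}\label{eq:commute}
G_U(\nu K)\le G_U(\nu)\quad\text{whenever the kernel $K$ commutes with $E_U$.}
\end{equation}
Note that $E_V$ commutes with $E_U$ if $V\subset U$ or if $V\cap(U\cup\partial U)=\emptyset$.

Let $r=\lceil C_0\log n\rceil$ for a large constant $C_0$, and let $a=3(d+1)r$ and $b=(d+1)a$. As $n\ge b^2$, the cycle $\Z_n$ splits into arcs of length $b$ or $b+1$. Delete the first $b-1$ points of each arc and call the remaining set $Z$. The sets $Z+ja$, for $0\le j\le d$, are at distance at least $a-1$ from one another.

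Let $S_j$ be the set of sites with some coordinate in $Z+ja$. Its complement consists of non-adjacent cubes of side $b-1$. Let $\cQ_j$ be the family of those cubes that meet $W^{+b}$, and set
\[
K_j=\prod_{Q\in\cQ_j}E_Q\,,\qquad K=K_0K_1\cdots K_d\,.
\]
Since $b=O(\log n)$, it suffices to prove that
\begin{equation}\label{eq:drop}
\tfrac12G_W(\nu)\le H(\nu\,|\,\mu)-H(\nu K\,|\,\mu)\le C\sum_{v\in W^{+(d+3)b}}I_v(\nu)\,.
\end{equation}

\emph{The first inequality.} Apply $K$ to two configurations that agree off $W$, and let $D_j$ be their set of disagreements just before $K_j$. By~\eqref{eq:ssm}, we can couple the two updates of each $Q\in\cQ_j$ to agree outside $(D_j\cap\partial Q)^{+r}$, with total failure probability at most $Cn^de^{-cr}\le\frac12$. If no failure occurs, then by induction $D_j\subset W^{+jr}$, every site of $D_j\setminus S_j$ is resampled by $K_j$, and
\[
D_{j+1}\subset(D_j\cap S_j)^{+r}\,.
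\]
A site of $D_{d+1}$ would thus be within distance $(d+1)r$ of each of $S_0,\dots,S_d$. One of its $d$ coordinates would then be that close to two of the sets $Z+ja$, which is impossible. Hence the corresponding two rows of $K$ are within total-variation distance $\frac12$.

Let $\nu^\xi$ and $\mu^\xi$ be $\nu$ and $\mu$ conditioned to equal $\xi$ on $W^c$. Recording $\xi$ along with the output of $K$ can only increase the relative entropy. So the chain rule and~\eqref{eq:contract} give
\begin{align*}
H(\nu K\,|\,\mu K)&\le H(\nu_{W^c}\,|\,\mu_{W^c})+\E_\nu H(\nu^\xi K\,|\,\mu^\xi K)\\
&\le H(\nu_{W^c}\,|\,\mu_{W^c})+\tfrac12G_W(\nu)=H(\nu\,|\,\mu)-\tfrac12G_W(\nu)\,.
\end{align*}
As $\mu K=\mu$, this is the first inequality in~\eqref{eq:drop}.

\emph{The second inequality.} For any probability measure $\rho$, updating the cubes one at a time and using~\eqref{eq:commute} gives
\[
H(\rho\,|\,\mu)-H(\rho K_j\,|\,\mu)\le\sum_{Q\in\cQ_j}G_Q(\rho)\,.
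\]
Given a set $U$, write $K_j=K'K''$, where $K'$ updates the cubes contained in $U^{+b}$. Then $K''$ commutes with $E_U$ and $K'$ commutes with $E_{U^{+b}}$, so
\[
G_U(\rho K_j)\le G_U(\rho K')\le G_{U^{+b}}(\rho K')\le G_{U^{+b}}(\rho)\,.
\]
By the last two displays, the middle term of~\eqref{eq:drop} is at most
\[
\sum_{j=0}^d\sum_{Q\in\cQ_j}G_Q(\nu K_0\cdots K_{j-1})\le\sum_{j=0}^d\sum_{Q\in\cQ_j}G_{Q^*}(\nu)\,.
\]
Here $Q^*$ is a cube with side divisible by $L_0$ and $Q^{+db}\subset Q^*\subset Q^{+(d+1)b}$. Theorem~\ref{thm:MO} gives $G_{Q^*}(\nu)\le C\sum_{v\in Q^*}I_v(\nu)$. All the cubes $Q^*$ lie in $W^{+(d+3)b}$, and each site belongs to at most $C$ of them. This proves~\eqref{eq:drop}.
\end{proof}

Taking $W=\Z_n^d$ gives $\alpha\ent_\mu(g^2)\le\cE(g)$ for all large $n$, with $\alpha>0$ independent of $n$. The same holds for $n=\infty$, by letting $Q\uparrow\Z^d$ in Theorem~\ref{thm:MO}. The standard consequences~\cite{DS,Gross} are $\lambda_n\ge2\alpha$ and hypercontractivity:
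\begin{equation}\label{eq:hyper}
\|P_tg\|_q\le\|g\|_p\qquad\text{whenever}\quad 0<q-1\le(p-1)e^{4\alpha t}\,.
\end{equation}

\section{Reducing global mixing to mixing on one block}\label{sec:reduction}

Let $L$ be a large integer and let $\ell=\lfloor\sqrt L\rfloor$. Fix a cube $B\subset\Z^d$ of side $L-2\ell-2$, and put $B^+=B^{+\ell}$, a cube of side $L-2$. Let $\pi$ be the marginal on $B$ of the Gibbs measure on $\Z^d$. Let $p_t^z$ be the law of the spins in $B$ at time $t$, for the dynamics on $\Z^d$ started from $z$. Define
\[
\loc_t=\sup_z\hel(p_t^z,\pi)\,.
\]
By convexity and the Markov property, $\loc_t$ is non-increasing in $t$.

Call $n$ \emph{admissible} if $n\le\exp(L^{1/4})$ and either $L$ divides $n$ or $n\ge L^2$. For such $n$ we have $\log n=o(\ell)$, so a fixed power of $n$ can be absorbed into an error term $e^{-c\ell}$. We do this without further comment.

\begin{theorem}\label{thm:reduction}
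There is a constant $\kappa>0$ such that the following holds for all large $L$, all admissible $n$ and all $0\le t\le\kappa\ell-1$, with $M=\lfloor n/L\rfloor^d$.
\begin{enumerate}[1.]
\item For every configuration $x$ on $\Z_n^d$,
\[
H\big(P_{t+1}(x,\cdot)\,\big|\,\mu\big)\le Cn^d\,\loc_t+e^{-c\ell}\,.
\]
\item Conversely,
\[
\dd_n(t)\ge1-\exp(-M\loc_t/2)-e^{-c\ell}\,.
\]
\end{enumerate}
\end{theorem}

To prove it, place in $\Z_n^d$ a grid of $M$ disjoint cubes of side $L$, which we call cells. Let $B_i\subset B_i^+$ be the copies of $B\subset B^+$ centered in the $i$-th cell, and let $A=\bigcup_iB_i$. We refer to the $B_i$ as blocks and to $A^c$ as the corridors.

\subsection{Eliminating the corridors}
The following lemma is the main step.

\begin{lemma}\label{lem:corridor}
Let $\nu^u=P_u(x,\cdot)$. Suppose that $H(\nu^u_{A'}\,|\,\mu_{A'})\le\eta$ for every translate $A'$ of $A$ and every $u\in[t,t+1]$. Then $H(\nu^{t+1}\,|\,\mu)\le\eta+e^{-c\ell}$.
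\end{lemma}

\begin{proof}
Write $H(u)=H(\nu^u\,|\,\mu)$ and $W=A^c$. The cells miss at most a fraction $d/L$ of the torus, and $W^{+\ell}$ occupies at most a fraction $C\ell/L$ of each cell. Hence a given site lies in a uniformly random translate of $W^{+\ell}$ with probability at most $C/\ell$.

Apply Lemma~\ref{lem:LSI} to each translate of $W$, noting that $C\log n\le\ell$, and average. Together with~\eqref{eq:production} this gives, for $t<u<t+1$,
\[
H(u)\le\eta+\frac C\ell\sum_vI_v(\nu^u)\le\eta-\frac{C'}{\ell}H'(u)\,.
\]
Thus $e^{\ell u/C'}(H(u)-\eta)$ is non-increasing on $[t,t+1]$. The lemma follows, since $H(t)\le\log(1/\min\mu)\le Cn^d$.
\end{proof}

\subsection{Independence of the blocks}
We recall the standard locality estimates for the measure and for the dynamics.

\begin{lemma}\label{lem:local}
There is a constant $\kappa>0$ such that the following holds for large $L$.
\begin{enumerate}[(i)]
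\item For every boundary condition $\tau$, we have $\|(\mu_{B^+}^\tau)_B-\pi\|_\tv\le e^{-c\ell}$.
\item Let $L\le m\le\infty$ and regard $B^+$ also as a cube in $\Z_m^d$. Suppose that the dynamics on $\Z_m^d$ and on $\Z^d$ have the same initial spins, clocks and marks in $B^+$. Then they agree on $B$ throughout $[0,\kappa\ell]$, except with probability $e^{-c\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{eq:ssm}, as $\pi$ is a mixture of the measures $(\mu_{B^+}^{\tau'})_B$.

For (ii), the first disagreement at a site of $B^{+(\ell-R)}$ requires a ring at that site and an earlier disagreement within distance $R$. Trace a disagreement in $B$ backwards in this way for $k=\lfloor\ell/R\rfloor$ steps. We find sites $v_1\in B,v_2,\dots,v_k$, each within distance $R$ of the previous one, whose clocks ring at decreasing times in $[0,\kappa\ell]$. The probability of this is at most $|B|(C\kappa\ell)^k/k!$, which is at most $e^{-c\ell}$ for small $\kappa$.
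\end{proof}

Let $\nu=P_u(x,\cdot)$ with $u\le\kappa\ell$. For each $i$, choose a configuration $z_i$ on $\Z^d$ that copies $x(B_i^+)$ onto $B^+$, and put $p_i=p_u^{z_i}$. Run the dynamics on $\Z^d$ from $z_i$, using the clocks and marks of $B_i^+$ inside $B^+$ and fresh ones elsewhere. These $M$ processes are independent, because the $B_i^+$ are disjoint. Hence (ii) gives
\begin{equation}\label{eq:nuprod}
\|\nu_A-p_1\otimes\dots\otimes p_M\|_\tv\le e^{-c\ell}\,.
\end{equation}

Let $\nu_i$ and $\mu_i$ be the conditional laws of the spins in $B_i$, given those in $B_1,\dots,B_{i-1}$, under $\nu$ and $\mu$ respectively. Then
\begin{equation}\label{eq:conditional}
\E_\nu\|\nu_i-p_i\|_\tv\le e^{-c\ell}\,,\qquad \|\mu_i-\pi\|_\tv\le e^{-c\ell}\ \text{ for every conditioning.}
\end{equation}
Indeed, the first quantity is the distance between $\nu_{B_1\cup\dots\cup B_i}$ and $\nu_{B_1\cup\dots\cup B_{i-1}}\otimes p_i$, and both measures are close to $p_1\otimes\dots\otimes p_i$ by~\eqref{eq:nuprod}. The second bound follows from (i) by conditioning on all spins outside $B_i^+$. Summing it over $i$ gives
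\begin{equation}\label{eq:muprod}
\|\mu_A-\pi^{\otimes M}\|_\tv\le e^{-c\ell}\,.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:reduction}, Part 1: upper bound}
Keep the above notation, with $u\in[t,t+1]$. Single-spin conditional probabilities under $\mu$ are bounded away from $0$, so $\min\mu_i\ge e^{-C|B|}$. By the chain rule and~\eqref{eq:HvsD},
\begin{equation}\label{eq:chain}
H(\nu_A\,|\,\mu_A)=\sum_{i=1}^M\E_\nu H(\nu_i\,|\,\mu_i)\le C|B|\sum_{i=1}^M\E_\nu\hel(\nu_i,\mu_i)\,.
\end{equation}
By~\eqref{eq:stable}, \eqref{eq:conditional} and $\loc_u\le\loc_t$,
\begin{equation}\label{eq:oneblock}
\E_\nu\hel(\nu_i,\mu_i)\le3\loc_t+e^{-c\ell}\,.
\end{equation}
As $M|B|\le n^d$, we get $H(\nu_A\,|\,\mu_A)\le Cn^d\loc_t+e^{-c\ell}$. The same holds for every translate of $A$, so Lemma~\ref{lem:corridor} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:reduction}, Part 2: lower bound}
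Given $z$, choose $x$ to contain a copy of $z(B^+)$ on every $B_i^+$. Then~\eqref{eq:nuprod} holds at time $t$ with every $p_i$ equal to $p=p_t^z$. Since $\min(a,b)\le\sqrt{ab}$,
\[
1-\|p^{\otimes M}-\pi^{\otimes M}\|_\tv\le\Big(\sum\sqrt{p\,\pi}\Big)^M=\big(1-\tfrac12\hel(p,\pi)\big)^M\le e^{-M\hel(p,\pi)/2}\,.
\]
Projecting onto $A$ and using~\eqref{eq:nuprod} and~\eqref{eq:muprod}, we obtain
\[
\dd_n(t)\ge1-e^{-M\hel(p_t^z,\pi)/2}-e^{-c\ell}\,.
\]
Now take the supremum over $z$.\qed

\section{Cutoff for the Ising model}\label{sec:cutoff}

It remains to show that $\loc_t$ equals $e^{-2\lambda_\infty t}$ up to powers of $L$.

\subsection{Decay on one block and the limit of spectral gaps}

\begin{lemma}\label{lem:block}
There is a constant $0<\kappa'<\kappa$ such that, for large $L$ and $0\le t\le\kappa'\ell$,
\[
L^{-C}e^{-2\lambda_nt}\le\loc_t\le L^Ce^{-2\lambda_mt}\qquad\text{for $n\in\{L,2L\}$ and $L\le m\le\infty$.}
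\]
\end{lemma}

\begin{proof}
All the gaps are at most $C$. So, for small $\kappa'$, the errors $e^{-c\ell}$ below are negligible compared with $e^{-2\lambda_nt}$ and $e^{-2\lambda_mt}$.

Both $L$ and $2L$ are admissible. By~\eqref{eq:gap}, Pinsker's inequality and Part~1 of Theorem~\ref{thm:reduction},
\[
\tfrac12e^{-2\lambda_n(t+1)}\le2\dd_n(t+1)^2\le CL^d\,\loc_t+e^{-c\ell}\,.
\]
This gives the lower bound.

For the upper bound, fix $z$ and work on $\Z_m^d$, with Gibbs measure $\mu$. Let $N=|B^+|$, and let $f\mu$ be $\mu$ conditioned to agree with $z$ on $B^+$. Then $f\le e^{CN}$ and $\mu f=1$, so $\|f\|_{1+1/N}\le e^C$. By~\eqref{eq:hyper}, $\|P_sf\|_2\le e^C$ for $s=(\log N)/4\alpha=O(\log L)$. If $t<s$ the claimed bound is trivial, as $\loc_t\le2$. If $t\ge s$, then~\eqref{eq:gap} gives
\begin{equation}\label{eq:L2}
\|P_tf-1\|_2\le Ce^{-\lambda_m(t-s)}\le L^Ce^{-\lambda_mt}\,.
\end{equation}
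By reversibility, the dynamics started from $f\mu$ has law $(P_tf)\mu$ at time $t$. Let $\rho$ be the marginal of this law on $B$. Then $\hel(\rho,\mu_B)\le\|P_tf-1\|_2^2$ by Jensen's inequality. By Lemma~\ref{lem:local}, both $\|\rho-p_t^z\|_\tv$ and $\|\mu_B-\pi\|_\tv$ are at most $e^{-c\ell}$. The upper bound now follows from~\eqref{eq:stable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Taking $t=\kappa'\ell$ in Lemma~\ref{lem:block} gives $\lambda_m\le\lambda_n+\delta_L$, where $\delta_L=CL^{-1/2}\log L$. In particular,
\[
\lambda_\infty\le\lambda_L+\delta_L\qquad\text{and}\qquad\lambda_L\le\lambda_{2L}+\delta_L\,.
\]
Iterating the second inequality gives $\lambda_L\le\lambda_{2^kL}+C\delta_L$ for every $k$. For a non-constant function $g$ of finitely many spins, the ratio $\cE(g)/\var(g)$ on $\Z_n^d$ converges to the same ratio on $\Z^d$. Hence $\limsup_n\lambda_n\le\lambda_\infty$, and letting $k\to\infty$ yields $\lambda_L\le\lambda_\infty+C\delta_L$.
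\end{proof}

Since $\ell\,|\lambda_L-\lambda_\infty|=O(\log L)$, Lemma~\ref{lem:block} now gives
\begin{equation}\label{eq:sharp}
L^{-C}e^{-2\lambda_\infty t}\le\loc_t\le L^Ce^{-2\lambda_\infty t}\qquad(0\le t\le\kappa'\ell)\,.
\end{equation}

\subsection{Cutoff and its location: proof of Theorem~\ref{thm:main}}
Take $L=\lceil\log^4n\rceil$. For large $n$, the side $n$ is admissible and $\ell\sim\log^2n$. So Theorem~\ref{thm:reduction} and~\eqref{eq:sharp} apply at the times $t=t^*+s$ with $|s|\le t^*$. For these times $n^de^{-2\lambda_\infty t}=e^{-2\lambda_\infty s}$. Using Pinsker's inequality and $M\ge(n/2L)^d$, we conclude that
\begin{align*}
\dd_n(t^*+s+1)^2&\le(\log n)^Ce^{-2\lambda_\infty s}+o(1)\,,\\
1-\dd_n(t^*+s)&\le\exp\big(-(\log n)^{-C}e^{-2\lambda_\infty s}\big)+o(1)\,.
\end{align*}
Take $s=(C/\lambda_\infty)\log\log n$ in the first line and $s=-(C/\lambda_\infty)\log\log n$ in the second. Both right-hand sides tend to $0$, which proves the theorem.\qed

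\subsection{A bounded window: proof of Theorem~\ref{thm:window}}
Up to constants, the two parts of Theorem~\ref{thm:reduction} differ only by the factor $|B|$ lost in~\eqref{eq:chain}. Near the mixing time this loss can be avoided.

Keep $L=\lceil\log^4n\rceil$ and let $t=\tmix(1-\epsilon)$, so that $t=t^*+O(\log\log n)$. Part~2 of Theorem~\ref{thm:reduction} gives $M\loc_t\le2\log(2/\epsilon)$ for large $n$.

Fix $x$ and $u\in[t,t+1]$, and let $\nu,\nu_i,\mu_i,z_i,p_i$ be as in Section~\ref{sec:reduction}. Let $f$ and $\rho$ be as in the proof of Lemma~\ref{lem:block}, with $m=\infty$, $z=z_i$ and time $u$. By Jensen's inequality, \eqref{eq:hyper} and~\eqref{eq:L2},
\[
\tail(\rho,\pi)\le\|(P_uf-2)^+\|_1\le\|P_uf-1\|_4^4\le\|P_{u-C}f-1\|_2^4\le n^{-2d+o(1)}\,.
\]
The function $\tail$ is Lipschitz in total variation in each argument, and $\|\rho-p_i\|_\tv\le e^{-c\ell}$. Hence~\eqref{eq:conditional} yields $\E_\nu\tail(\nu_i,\mu_i)\le n^{-2d+o(1)}$. Now repeat~\eqref{eq:chain} using only the first inequality in~\eqref{eq:HvsD}. With~\eqref{eq:oneblock}, this gives
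\[
H(\nu_A\,|\,\mu_A)\le27M\loc_t+n^{-d+o(1)}\le C\log(1/\epsilon)\,,
\]
and likewise for every translate of $A$. By Lemma~\ref{lem:corridor}, the entropy on the whole torus at time $t+1$ is at most $C\log(1/\epsilon)$. By~\eqref{eq:production} and the log-Sobolev inequality it then decays at rate at least $4\alpha$, so it is below $2\epsilon^2$ after a further time $C\log(1/\epsilon)$. Pinsker's inequality completes the proof.\qed

\end{document}
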